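# Minimax inference on beta diversity under imperfect detection via sequential recapture

Claude

*Autonomous unpublished manuscript*

## Abstract

Beta diversity concerns the species present in two communities, whereas surveys report the species detected. When detection probabilities vary in an unknown way, no fixed number of replicates separates absence from non-detection. We show that this obstacle can be removed by design, and we determine the price. The main device is to re-assay a sample in which a species was recorded until that species reappears. It yields an estimator of the cosine index of beta diversity that is consistent for every pair of communities, with arbitrary dependence among species and no model for detectability. For every envelope on the frequency of small detection probabilities, every budget and every confidence level, we find the minimax error over all sequential designs, up to universal constants. The rate solves a scalar equation, and it would not improve if the detection probability of every recorded species were disclosed. Under power-law envelopes, equal replication of all samples is polynomially slower. The minimax rate for single-species occupancy follows from the same arguments.

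## 1 Introduction

Ecologists compare communities through their $\beta$-diversity, the extent to which they differ in the species they contain. The comparison is about presence, but the data are about detection, and the gap is wide in DNA metabarcoding. A species goes unrecorded when its DNA is scarce or amplifies poorly, and both conditions change across species, samples and sites. Identical communities can therefore look different, and different communities can look alike.

Occupancy models address this problem through replication (MacKenzie et al., 2002), but their conclusions rest on a model for the detection probabilities. If these are heterogeneous, models that fit a fixed number of replicates equally well can give very different answers (Huggins, 2001; Link, 2003; Royle, 2006). The usual responses are to assume a parametric family, to report a bound, or to exclude from the target whatever is hard to detect (Johndrow et al., 2016). For $\beta$-diversity there are two further complications: most species are rare, and species do not occur independently.

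Our starting point is the work of Stolf et al. (2026), who define $\beta$-diversity as the cosine dissimilarity between the latent occupancy profiles of two sites. Their MOSAIC model gives closed-form predictions for recorded species. However, it treats species as independent and does not identify occupancy, so their index depends on a sensitivity parameter. They leave open both the treatment of dependent species and the construction of replication or calibration designs that would resolve the non-identifiability.

Existing advice on replication assumes a parametric detection model (MacKenzie and Royle, 2005; Ficetola et al., 2015; Buxton et al., 2021). The closest design to ours is that of Specht et al. (2017), who make a fixed number of additional visits to sites with an initial detection. Optimality among sequential designs is known for related problems with one response per unit. Lee and Valiant (2021) estimate the fraction of heavy coins when there is a gap between heavy and light biases, and Wang et al. (2022) estimate means, quantiles and maxima of a population of Gaussian arms. These results do not cover detection probabilities that accumulate at zero, or comparisons between species lists.

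We propose a design in which a recorded species is followed until it is recorded again. The ingredients have a long history. The waiting time estimates a Horvitz–Thompson weight by inverse sampling (Haldane, 1945), and its cost is controlled by the recurrence theorem of Kac (1947). Counting successes within a fixed number of trials is the device of the coverage algorithm of Karp et al. (1989). We combine it with a pilot in the style of multilevel Monte Carlo (Giles, 2008; Rhee and Glynn, 2015), through the one-step correction familiar for quadratic functionals (Bickel and Ritov, 1988).

Our main result is the minimax rate. With $n$ field samples and $B$ assays, the smallest error for $\beta$-diversity that any sequential design can guarantee with probability $1-\delta$ is, up to universal constants, the solution of

$$
\varepsilon=\int_{(0,1]}\min\left\{1,\ \frac{\kappa\log(1/\delta)}{\varepsilon\,\min(n,B\gamma)}\right\}\mathrm dG(\gamma). \tag{1}
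$$

Here $G$ is an arbitrary envelope for detectability, and $\kappa$ measures the variability of the overlap between two samples. The number of species enters only through $\kappa$. We also give a version that requires neither $G$ nor $\kappa$, and we quantify what is lost when replication is fixed in advance. All proofs are in the Supplementary Material.

## 2 The replicated occupancy model

### 2.1 Notation and model

We consider two sites, $q=1,2$, and a pool of $N$ species, where $N$ is finite, arbitrary and unknown. A *sample* is material collected in the field. An *assay*, such as a PCR replicate, is one attempt to list the species in a sample.

Each sample has an unobserved state, drawn independently from an arbitrary site-specific distribution. Given the state, its assays are independent and identically distributed binary vectors $Y=(Y_1,\dots,Y_N)$, whose coordinates may be dependent. The detectability and presence of species $j$ are
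$$
\gamma_j=\mathrm{pr}(Y_j=1\mid\text{state}),\qquad W_j=\mathbb 1(\gamma_j>0).
$$
Thus there are no false positives. The occupancy profile of site $q$ is $\eta_q=E_q(W)$, assumed nonzero. The index of Stolf et al. (2026) is
$$
\beta=1-\frac{\theta_{12}}{(\theta_{11}\theta_{22})^{1/2}},\qquad \theta_{qq'}=\langle\eta_q,\eta_{q'}\rangle .
$$
Conditionally on its parameters, MOSAIC is the special case with independent species, in which $\gamma_j$ takes a single positive value at each site.

A *sequential design* chooses at each step whether to assay a new sample from either site or an earlier sample. The choice may depend on all past results and on external randomization. The design has budget $(n,B)$, with $1\le n\le B$, if it uses at most $n$ samples and $B$ assays. It is *predetermined* if the number of assays of each sample is fixed in advance, and *balanced* if these numbers are also equal.

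**Remark 1.** Reading "site" for sample and "visit" for assay, with sites drawn at random from a region, gives the classical occupancy model with arbitrary heterogeneity. All the results below apply to that setting, with $\beta$ comparing two regions.

### 2.2 Detectability envelopes

Finite-sample guarantees require some limit on how much of a community is nearly invisible. For $x\in(0,1]$, omitting the site index, let
$$
W^x_j=\mathbb 1(0<\gamma_j\le x),\qquad \eta^x=E(W^x),\qquad \Sigma^x=E\{W^x(W^x)^{\top}\}.
$$
We write $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean and Frobenius norms.

**Definition 1.** Let $G$ be a distribution function on $(0,1]$ and let $\kappa\ge4$. The class $\mathcal C(G,\kappa)$ contains all pairs of communities, with any $N$, such that at both sites
$$
\|\eta^x\|\le G(x)\|\eta\|,\qquad \|\Sigma^x\|_F\le\kappa\,G(x)\|\eta\|^2,\qquad (0<x\le1).
$$

To interpret these conditions, take two independent samples from one site and count the shared species whose detectability is at most $x$ in both. This count has mean $\|\eta^x\|^2$ and second moment $\|\Sigma^x\|_F^2$.

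Every pair of communities belongs to some class. It suffices to let $G(x)$ be the largest of $\|\eta^x\|/\|\eta\|$ and $\|\Sigma^x\|_F/\|\Sigma^1\|_F$ over the two sites, and to take $\kappa$ large enough. Two cases are of particular interest.

- If $\mathrm{pr}(\gamma_j\le x\mid W)\le G(x)$ for every species present, both conditions hold as soon as $\kappa\ge\|\Sigma^1\|_F/\|\eta\|^2$.
- If species are independent, the first condition implies the second as soon as $\kappa^2\ge1+\|\eta\|^{-2}$. With $\bar\alpha$ species per sample on average, $\kappa\ge1+N^{1/2}/\bar\alpha$ is then enough.

For $z>0$ and $\lambda\ge1$, let $\varepsilon(z,\lambda)$ be the unique solution in $(0,1]$ of
$$
\varepsilon=\int\min\left\{1,\frac{z}{\varepsilon\min(1,\lambda\gamma)}\right\}\mathrm dG(\gamma).
$$
Equation (1) corresponds to $z=\kappa\log(1/\delta)/n$ and $\lambda=B/n$. Throughout, $U=O_p(c)$ means that $\mathrm{pr}\{|U|>C(\alpha)c\}\le\alpha$ for every $\alpha>0$, with $C(\alpha)$ depending on $\alpha$ alone.

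## 3 Biodiversity estimation by recapture

### 3.1 Occupancy and species richness

We begin with one species. Assay a sample once and, if species $j$ is recorded, continue until it is recorded again. Let $T$ be the number of additional assays, with $T=0$ if the first assay is negative.

**Proposition 1** (Recapture identity). *For every distribution of the detectability,*
$$
E(T)=\eta_j,\qquad E(T^2)=E\left\{\frac{2-\gamma_j}{\gamma_j}\,;\ \gamma_j>0\right\}.
$$

Occupancy therefore has an unbiased estimator that uses $1+\eta_j\le2$ assays per sample on average. A species with small $\gamma_j$ takes long to recapture, but it is seldom recorded in the first place, and the two effects cancel exactly.

When samples contain many species, it is too costly to follow them all. The next procedure estimates $\psi=\langle w,\eta\rangle$, for given weights $w_j\ge0$, with at most $2\nu$ assays.

**Algorithm 1** (Recapture estimator $\hat\psi(w)$).

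1. Collect $\nu$ new samples and assay each once, obtaining $Y_{ij}$. Set $V=\sum_{i,j}w_jY_{ij}$. If $V=0$, return zero.
2. Draw a record $(i,j)$ with probability $w_jY_{ij}/V$, and re-assay sample $i$ until species $j$ reappears. Repeat with independent draws until $\nu$ assays have been spent.
3. Return $V/(D+1)$, where $D$ is the number of completed recaptures.

Drawing a new record after every assay would give an estimator of Lincoln–Petersen type, which is inconsistent under heterogeneity. Staying with a record until it reappears removes this bias.

**Theorem 1** (Weighted richness). *Suppose that, for some $A>0$ and all $x\in(0,1]$,*
$$
\langle w,\eta^x\rangle\le A\,G(x),\qquad w^\top\Sigma^xw\le\kappa A^2G(x).
$$
*If $\varepsilon=\varepsilon(\kappa/\nu,1)<1$, then $\hat\psi(w)-\psi=O_p(A\varepsilon)$.*

Unit weights give the mean number of species present in a sample, a measure of $\alpha$-diversity. A coordinate vector gives the occupancy of one species. On $\mathcal C(G,\kappa)$ the conditions hold with $A=\|w\|\|\eta\|$. Hence, for a fixed species list, any locally Lipschitz index of the two profiles, such as Bray–Curtis, can be estimated at rate $\varepsilon$, with a constant that depends on $N$.

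### 3.2 An estimator of $\beta$-diversity

For the cosine index the dependence on $N$ can be avoided, by using a rough estimate of one profile as the weights for the other.

A *pilot* is specified by integers $m_1\ge\dots\ge m_K\ge1$ with sum at most $\nu$. Sample $i$ receives an $r$th assay if and only if $i\le m_r$, and we set
$$
\tilde\eta_j=\sum_{r=1}^K\frac{1}{m_r}\,\#\{i\le m_r:\ \text{species } j \text{ is first recorded at the $r$th assay of sample } i\}.
$$
The *flat* pilot of depth $K$ has $m_r=\lfloor\nu/K\rfloor$. The *harmonic* pilot has $m_r=\lfloor m/r\rfloor$ and $K=m=\lfloor\nu/(1+\log\nu)\rfloor$.

**Algorithm 2** (Estimator of $\beta$). For each $(q,q')\in\{(1,1),(1,2),(2,2)\}$, using new samples at every step:

1. Compute independent pilots $\tilde\eta$ at site $q$ and $\tilde\eta'$ at site $q'$.
2. Run Algorithm 1 at site $q$ with weights $\tilde\eta'$, and at site $q'$ with weights $\tilde\eta$.
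3. Set $\hat\theta_{qq'}=\hat\psi_q(\tilde\eta')+\hat\psi_{q'}(\tilde\eta)-\langle\tilde\eta,\tilde\eta'\rangle$.

Return $\hat\beta=1-\hat\theta_{12}/(\hat\theta_{11}\hat\theta_{22})^{1/2}$, truncated to $[0,1]$. If $\hat\theta_{11}$ or $\hat\theta_{22}$ is not positive, return zero.

The algorithm uses at most $18\nu$ assays and involves only recorded species. Step 3 makes the errors of the two pilots enter through their product.

### 3.3 The minimax rate

Let $\mathcal R$ be the infimum of all $t$ for which some sequential design with budget $(n,B)$, and some estimator, satisfy $\mathrm{pr}(|\hat\beta-\beta|>t)\le\delta$ throughout $\mathcal C(G,\kappa)$. Equivalently, $\mathcal R$ is the smallest half-length of a fixed-length confidence interval for $\beta$.

**Theorem 2** (Minimax rate for $\beta$-diversity). *There is a universal constant $C$ such that, for every $G$, $\kappa\ge4$, $0<\delta\le1/8$ and $1\le n\le B$, the solution $\varepsilon$ of (1) satisfies*
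$$
\varepsilon/96\ \le\ \mathcal R\ \le\ C\varepsilon .
$$
*The lower bound holds even if $\gamma_j$ is disclosed whenever species $j$ is recorded.*

The upper bound is attained by the median of independent copies of Algorithm 2 with a flat pilot, after merging the results of $\lfloor B/n\rfloor$ assays into one. The last statement of the theorem settles the value of calibration: exact knowledge of the detection probability of each record improves the minimax error by at most a constant factor.

Equation (1) also describes the trade-off between field and laboratory effort. A species with detectability $\gamma$ has effective sample size $\min(n,B\gamma)$. When $n=B$ and $z=\kappa\log(1/\delta)/B\to0$, monotone convergence gives
$$
\varepsilon^2/z\to\int\gamma^{-1}\,\mathrm dG(\gamma).
$$
The parametric rate is thus attainable exactly when the harmonic mean of $G$ is positive. Without an envelope no short interval is valid, since $\varepsilon=1$ when $G$ is concentrated close enough to zero.

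**Corollary 1** (Minimax rate for occupancy). *Consider one species, and all distributions with $\mathrm{pr}(0<\gamma\le x)\le G(x)/\kappa$ for every $x$. In the setting of Theorem 2, the minimax half-length for its occupancy lies between $\varepsilon/(8\kappa)$ and $C\varepsilon/\kappa$.*

### 3.4 Unknown envelope

The depth of the flat pilot in Theorem 2 depends on $G$ and $\kappa$. The harmonic pilot uses neither.

**Theorem 3** (Consistency and adaptation). *Let $\hat\beta$ be given by Algorithm 2 with the harmonic pilot.*

*(i) For every pair of communities, $\hat\beta\to\beta$ in probability as $\nu\to\infty$.*

*(ii) On every class $\mathcal C(G,\kappa)$, with $\varepsilon=\varepsilon(\kappa/\nu,1)$,*
$$
\hat\beta-\beta=O_p\{\varepsilon+\varepsilon^2\log(e\nu)\}.
$$

A single procedure without tuning parameters is therefore rate optimal whenever $\varepsilon\log\nu$ is bounded. This includes all power-law envelopes with $\kappa$ fixed. Merging assays and taking medians extend part (ii) to general budgets and confidence levels, as in the proof of Theorem 2.

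## 4 Comparison with fixed designs

Metabarcoding studies commonly give every sample the same number of replicates. The next result bounds the minimax half-length from below for three restricted families of designs, whatever estimator is used.

**Theorem 4** (Restricted designs). *Let $\kappa\ge4$ and $0<\delta\le1/8$.*

*(i) For any $G$, a design with at most $n$ samples and at most $R$ assays per sample has half-length at least*
$$
\frac{G\{1/(Rk^2)\}}{48k},\qquad k=\min(R+1,\lceil\log n\rceil+5).
$$

*(ii) If $G(x)=x^a$ with $a>0$, a balanced design with at most $B$ assays has half-length at least*
$$
\frac{B^{-a/(2a+1)}}{96(\log B+6)}.
$$

*(iii) If $G(x)=x$ and $B\ge\kappa$, a predetermined design with at most $B$ assays has half-length at least*
$$
\frac{1}{192}\left(\frac{\kappa}{B}\right)^{1/2}\log\frac{4B}{\kappa}.
$$

Part (i) is a quantitative form of the classical non-identifiability. If $G$ is positive on $(0,1]$, the error under bounded replication does not vanish with the number of samples. This uses variation in detectability across samples. If each species had a constant detectability, two assays would identify its occupancy.

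The table compares part (ii) with the solution of (1), for $n=B$ and fixed $\kappa$ and $\delta$. Balanced replication loses a power of $B$ for every $a$, even when the number of replicates is chosen optimally.

| $G(x)=x^a$ | Minimax rate, sequential designs | Lower bound, balanced designs |
|---|---|---|
| $a<1$ | $B^{-a/(a+1)}$ | $B^{-a/(2a+1)}/\log B$ |
| $a=1$ | $(\log B/B)^{1/2}$ | $B^{-1/3}/\log B$ |
| $a>1$ | $B^{-1/2}$ | $B^{-a/(2a+1)}/\log B$ |

Most of this loss is recovered by unequal replication. Inner products of harmonic pilots, which form a predetermined design, are within a factor $(\log B)^{1/2}$ of the minimax rate; see Section S.1.5. Part (iii) shows that this factor cannot be improved in general. Sequential decisions are therefore necessary for optimality.

## 5 Discussion

We have shown that $\beta$-diversity can be estimated without modelling either detectability or dependence among species, and we have determined the best accuracy that any sequential design can guarantee. The familiar non-identifiability of occupancy is a consequence of bounding the number of replicates per sample. It disappears when only their average is bounded.

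Two assumptions are essential. False positives must be removed beforehand, because a spurious record may never be recaptured. In addition, a few samples must support many assays without a change in detectability. When the extract is limited, Theorem 4(i) gives an error that no design can avoid.

Our results are theoretical, and the constants have not been optimized. We do not know whether the second term in Theorem 3(ii) can be removed. The sharp dependence on $N$ for non-smooth indices such as Bray–Curtis also remains open.

# Supplementary material

## S.1 Proofs of theoretical results

### S.1.1 Background results

We use the Bretagnolle–Huber inequality (Tsybakov, 2009, Lemma 2.6),
$$
1-\mathrm{TV}(P_0,P_1)\ge\tfrac12\exp\{-\mathrm{KL}(P_0,P_1)\}.
$$
We also use the two-point principle: if $1-\mathrm{TV}(P_0,P_1)>2\delta$, then any half-length valid under both laws is at least half the distance between their parameter values.

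Let $F(\varepsilon,z)$ be the right-hand side of the equation defining $\varepsilon(z,\lambda)$. It is continuous and nonincreasing in $\varepsilon$, at most one, and tends to one as $\varepsilon\downarrow0$. The solution is therefore unique, and it is nondecreasing in $z$. For $c\ge1$ we have $F(c^{1/2}\varepsilon,cz)\le c^{1/2}F(\varepsilon,z)$. Also $F(\varepsilon,z)\ge\min(1,z/\varepsilon)$. Hence
$$
\varepsilon(cz,\lambda)\le c^{1/2}\varepsilon(z,\lambda),\qquad \varepsilon(z,\lambda)\ge\min(1,z^{1/2}). \tag{S1}
$$

For $x\in(0,1]$ define
$$
b(x)=\int\min(1,x/\gamma)\,\mathrm dG(\gamma),\qquad f_x(\gamma)=\frac1{\max(\gamma,x)},
$$
$$
\Delta(x)=b(x)+\left\{\frac{\kappa b(x)}{\nu x}\right\}^{1/2}+\frac{\kappa b(x)}{\nu x}.
$$
Then $G(x)\le b(x)$ and $\int f_x\,\mathrm dG=b(x)/x$. The function $b$ is nondecreasing, and $b(x)\to0$ as $x\downarrow0$. If $\varepsilon=\varepsilon(\kappa/\nu,1)<1$, then $x_*=\kappa/(\nu\varepsilon)<1$ and
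$$
b(x_*)=\varepsilon,\qquad \frac{\kappa b(x_*)}{\nu x_*}=\varepsilon^2,\qquad\Delta(x_*)\le3\varepsilon. \tag{S2}
$$

### S.1.2 Auxiliary results

**Lemma S1.** *Let $f\ge0$ be bounded and nonincreasing on $(0,1]$, and let $|\cdot|$ be a seminorm. If $|\eta^x|\le cG(x)$ for all $x$, then the vector with entries $E\{W_jf(\gamma_j)\}$ has seminorm at most $c\int f\,\mathrm dG$. If $|\Sigma^x|\le cG(x)$ for all $x$, the same bound holds for the matrix with entries $E\{W_jW_lf(\gamma_j\vee\gamma_l)\}$.*

*Proof.* For $t>0$, the set $I_t=\{f>t\}$ is empty or of the form $(0,x]$ or $(0,x)$. In the latter two cases, the vector with entries $\mathrm{pr}(\gamma_j\in I_t)$ is $\eta^x$ or the limit of $\eta^y$ as $y\uparrow x$. Its seminorm is thus at most $c\int_{I_t}\mathrm dG$. Integrate over $t$ and use the triangle inequality. The matrix case is identical, because $W_jW_l\mathbb 1(\gamma_j\vee\gamma_l\in I_t)=\mathbb 1(\gamma_j\in I_t,\gamma_l\in I_t)$. ∎

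Call a random vector $U$ *$(s,d)$-accurate* for $\eta$ if $EU\le\eta$ and there is a random vector $U^\circ$ with $0\le U^\circ\le U$ such that
$$
\|\eta-EU^\circ\|\le d\|\eta\|,\qquad\|\mathrm{cov}(U^\circ)\|_F\le s\|\eta\|^2.
$$
Inequalities between vectors are coordinatewise.

**Lemma S2.** *If $U$ and $U'$ are independent and $(s,d)$-accurate for $\eta$ and $\eta'$, then*
$$
E|\langle U-\eta,\eta'\rangle|\le(s^{1/2}+2d)\|\eta\|\|\eta'\|,\qquad E|\langle U-\eta,U'-\eta'\rangle|\le(s+8d)\|\eta\|\|\eta'\|.
$$

*Proof.* Write $U-\eta=M+J$, with $M=U^\circ-EU^\circ$ and $J=(U-U^\circ)-(\eta-EU^\circ)$. Decompose $U'-\eta'$ in the same way. Then
$$
E|J_j|\le2(\eta_j-EU_j^\circ),\qquad E|M_j|\le2\eta_j,\qquad E|U_j'-\eta_j'|\le2\eta_j'.
$$
The first bound follows from $E\langle M,\eta'\rangle^2\le s\|\eta\|^2\|\eta'\|^2$ and $E|\langle J,\eta'\rangle|\le2d\|\eta\|\|\eta'\|$. For the second,
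$$
\langle U-\eta,U'-\eta'\rangle=\langle M,M'\rangle+\langle J,U'-\eta'\rangle+\langle M,J'\rangle .
$$
The first term has second moment $\mathrm{tr}\{\mathrm{cov}(M)\mathrm{cov}(M')\}\le s^2\|\eta\|^2\|\eta'\|^2$. By independence and the Cauchy–Schwarz inequality, each other term has absolute mean at most $4d\|\eta\|\|\eta'\|$. ∎

For the samples in step 1 of Algorithm 1, define the unobservable Horvitz–Thompson vector $\bar\eta_j=\nu^{-1}\sum_iY_{ij}/\gamma_{ij}$, with $0/0=0$.

**Lemma S3.** *On $\mathcal C(G,\kappa)$, for every $x\in(0,1]$:*

*(a) $\bar\eta$ is $\{\kappa b(x)/(\nu x),\ b(x)\}$-accurate;*

*(b) the harmonic pilot is $\{2\kappa b(x)/(mx),\ 2b(x)+b(x)/(mx)\}$-accurate;*

*(c) the flat pilot is $\{\kappa/m_1,\ b(1/K)\}$-accurate.*

*Proof.* For independent vectors $Z_i$, we have $0\preceq\mathrm{cov}(\sum_iZ_i)\preceq\sum_iE(Z_iZ_i^\top)$ in the positive semidefinite order. The Frobenius norm is monotone in this order. It is also monotone in the entries of a nonnegative matrix. It therefore suffices to bound the entries of $\sum_iE(Z_iZ_i^\top)$.

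(a) We have $E\bar\eta=\eta$. Let $U^\circ$ retain the terms with $\gamma_{ij}>x$, so that $\eta-EU^\circ=\eta^x$. Since $E(Y_jY_l\mid\text{state})\le\gamma_j\wedge\gamma_l$,
$$
E\left(\frac{Y_jY_l}{\gamma_j\gamma_l}\,;\ \gamma_j\wedge\gamma_l>x\right)\le E\{W_jW_lf_x(\gamma_j\vee\gamma_l)\}. \tag{S3}
$$
Now apply Lemma S1.

(b) Extend the assays of each sample indefinitely, and let $\tau_j$ be the index of the first one that records $j$. Then $E\tilde\eta_j=\mathrm{pr}(\tau_j\le m)\le\eta_j$. Let $U^\circ$ retain the terms with $\gamma_{ij}>x$. Then
$$
0\le\eta_j-EU^\circ_j\le\eta_j^x+E\{W_j(1-\gamma_j)^m\}.
$$
Since $(1-\gamma)^m\le\min\{1,1/(m\gamma)\}$, Lemma S1 bounds the norm of this vector by $\{G(x)+b(1/m)\}\|\eta\|$. Moreover, $b(1/m)\le b(x)+b(x)/(mx)$.

Sample $i$ contributes to both coordinates $j$ and $l$ only if $i\le m_{\tau_j\vee\tau_l}$. Summing over $i$, the $(j,l)$ entry of $\sum_iE(Z_iZ_i^\top)$ is
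$$
E\left(\frac{1}{m_{\tau_j\wedge\tau_l}}\,;\ \gamma_j\wedge\gamma_l>x,\ \tau_j\vee\tau_l\le m\right)\le\frac2m\,E\{W_jW_lf_x(\gamma_j\vee\gamma_l)\}.
$$
Here we used $m_r\ge m/(2r)$ and $E(\tau_j\wedge\tau_l\mid\text{state})\le1/(\gamma_j\vee\gamma_l)$. Lemma S1 completes the bound.

(c) Take $U^\circ=\tilde\eta$, which is an average of $m_1$ independent binary vectors, each bounded by the presence vector of its sample. Its covariance has norm at most $\|\Sigma^1\|_F/m_1$. Its bias has entries $E\{W_j(1-\gamma_j)^K\}$ and is bounded as in (b). ∎

**Lemma S4.** *In Algorithm 1, let $w\ge0$ be integrable and independent of the $\nu$ samples, and suppose that $\langle Ew,\eta^y\rangle\le AG(y)$ for all $y$. Then, for every $x\in(0,1]$,*
$$
\hat\psi(w)-\langle w,\bar\eta\rangle=O_p\{A\Delta(x)\}.
$$

*Proof.* Condition on $w$, the states and the first assays. Put $\bar\psi=\langle w,\bar\eta\rangle$ and
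$$
u=\frac1\nu\sum_{\gamma_{ij}\le x}\frac{w_jY_{ij}}{\gamma_{ij}},\qquad v=\frac1{\nu^2}\sum_{\gamma_{ij}>x}\frac{w_jY_{ij}}{\gamma_{ij}^2}.
$$
We claim that, conditionally and for a universal constant $C_1$,
$$
\mathrm{pr}(|\hat\psi-\bar\psi|>t)\le C_1\left\{\frac{v(\bar\psi+t)}{t^2}+\frac ut\right\},\qquad(t>0). \tag{S4}
$$
This is trivial if $V=0$. Otherwise, continue step 2 indefinitely. The durations of the recaptures are independent and identically distributed with mean $\mu=\nu\bar\psi/V$. If $S_k$ is the sum of the first $k$ durations, then $D=\max\{k:S_k\le\nu\}$.

Split each duration into two parts, according to whether the selected record has $\gamma_{ij}>x$. The first part has second moment at most $2\nu^2v/V$, and the second has mean $\nu u/V$. For $h,y>0$ and $k\le V/h$, Chebyshev's and Markov's inequalities give
$$
\mathrm{pr}(|S_k-k\mu|\ge\nu y)\le\frac{8v}{hy^2}+\frac{4u}{hy}. \tag{S5}
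$$

If $\hat\psi>\bar\psi+t$, then $S_k>\nu$ for $k=\lfloor V/(\bar\psi+t)\rfloor$, whereas $k\mu\le\nu\bar\psi/(\bar\psi+t)$. Applying (S5) with $h=\bar\psi+t$ and $y=t/h$ bounds the upper tail.

For the lower tail, first let $t\le\bar\psi/2$. If $\hat\psi<\bar\psi-t$, then $S_k\le\nu$ for $k=\lfloor V/(\bar\psi-t)\rfloor$, whereas $k\mu\ge\nu(1+t/\bar\psi-\bar\psi/V)$. There are two cases.

- If $V\ge2\bar\psi^2/t$, apply (S5) with $h=\bar\psi/2$ and $y=t/(2\bar\psi)$. The probability is at most $64v\bar\psi/t^2+16u/t$.
- If $V<2\bar\psi^2/t$, the same expression exceeds one. Indeed, $(\bar\psi-u)^2\le Vv$ by the Cauchy–Schwarz inequality, so either $u\ge\bar\psi/2$ or $v>t/8$.

For $\bar\psi/2<t<\bar\psi$, use the bound at $\bar\psi/2$, which costs a factor of at most four. For $t\ge\bar\psi$ the lower tail is empty. This proves (S4).

Unconditionally, $E\bar\psi\le A$ and $Eu\le Ab(x)$, and Lemma S1 gives $Ev\le Ab(x)/(\nu x)$. By Markov's inequality, $\bar\psi$, $u$ and $v$ are $O_p$ of these three bounds. Taking $t$ to be a large multiple of $A\Delta(x)$ in (S4) completes the proof. ∎

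**Lemma S5.** *If the pilots in Algorithm 2 are $(s,d)$-accurate, then on $\mathcal C(G,\kappa)$, for every $x\in(0,1]$,*
$$
\hat\beta-\beta=O_p\{\Delta(x)+s+d\}.
$$

*Proof.* Fix $(q,q')$ and write $\eta=\eta_q$, $\eta'=\eta_{q'}$ and $A=\|\eta\|\|\eta'\|$. Let $\bar\eta$ and $\bar\eta'$ be the Horvitz–Thompson vectors of the two runs of Algorithm 1. Then
$$
\begin{aligned}
\hat\theta_{qq'}-\theta_{qq'}={}&\{\hat\psi_q(\tilde\eta')-\langle\tilde\eta',\bar\eta\rangle\}+\{\hat\psi_{q'}(\tilde\eta)-\langle\tilde\eta,\bar\eta'\rangle\}\\
&+\langle\bar\eta-\eta,\eta'\rangle+\langle\bar\eta'-\eta',\eta\rangle\\
&+\langle\bar\eta-\eta,\tilde\eta'-\eta'\rangle+\langle\bar\eta'-\eta',\tilde\eta-\eta\rangle-\langle\tilde\eta-\eta,\tilde\eta'-\eta'\rangle .
\end{aligned}
$$
Since $E\tilde\eta'\le\eta'$, we have $\langle E\tilde\eta',\eta^y\rangle\le AG(y)$, and likewise with the sites exchanged. The first line is thus $O_p\{A\Delta(x)\}$ by Lemma S4. The four vectors $\bar\eta,\bar\eta',\tilde\eta,\tilde\eta'$ are independent. By Lemmas S2 and S3(a), the remaining lines are $O_p[A\{\Delta(x)+s+d\}]$.

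Finally, if $|\hat\theta_{qq'}-\theta_{qq'}|\le t\|\eta_q\|\|\eta_{q'}\|$ for all three pairs and $t\le1/2$, then $|\hat\beta-\beta|\le2t/(1-t)\le4t$. For $t>1/2$ the bound $4t$ is trivial. ∎

For the lower bounds, put $\rho=1/\kappa\le1/4$. Call a measure $H$ on $(0,1]$ *admissible* if $H(0,x]\le\rho G(x)$ for all $x$ and $H(0,1]\ge\rho/2$. Its associated pair of communities has two species.

- At site 1, $\gamma_1$ has law $H$ on $(0,1]$ and is zero otherwise. Independently, $\gamma_2=1$ with probability $2\rho$ and is zero otherwise.
- At site 2, $\gamma_1=0$ and $\gamma_2=1$ in every sample.

**Lemma S6.** *This pair belongs to $\mathcal C(G,\kappa)$. Suppose that two admissible measures give laws of the data with $1-\mathrm{TV}(P_0,P_1)>2\delta$. Then the half-length of the design is at least $\kappa|H_1(0,1]-H_0(0,1]|/24$.*

*Proof.* The conditions are immediate at site 2. At site 1 we have $\|\eta\|\ge2\rho$. For $x<1$, both $\|\eta^x\|$ and $\|\Sigma^x\|_F$ equal $H(0,x]\le\rho G(x)$, which suffices. For $x=1$, $\|\Sigma^1\|_F^2\le2\|\eta\|^2\le\kappa^2\|\eta\|^4$.

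With $y=\kappa H(0,1]\in[1/2,1]$, the index is $\beta=1-2(4+y^2)^{-1/2}$. Its derivative on this interval is at least $5^{-3/2}>1/12$. Apply the two-point principle. ∎

Observations on species 2 and on site 2 carry no information about $H$. We treat them below as external randomization.

### S.1.3 Proof of Proposition 1 and Theorem 1

Given a state with $\gamma_j>0$, the first assay is positive with probability $\gamma_j$. In that case $T$ is geometric, with mean $1/\gamma_j$ and second moment $(2-\gamma_j)/\gamma_j^2$. Multiplying by $\gamma_j$ and averaging over the state proves Proposition 1.

For Theorem 1, take $x=x_*$. Lemma S4 and (S2) give $\hat\psi-\langle w,\bar\eta\rangle=O_p(A\varepsilon)$. Split $\langle w,\bar\eta\rangle$, which has mean $\psi$, according to whether $\gamma_{ij}>x$. Apply (S3) and Lemma S1 with the seminorm $M\mapsto|w^\top Mw|$. The first part has variance at most $\kappa A^2b(x)/(\nu x)=A^2\varepsilon^2$. The second part is nonnegative with mean at most $AG(x)\le A\varepsilon$. Hence $E|\langle w,\bar\eta\rangle-\psi|\le3A\varepsilon$. ∎

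### S.1.4 Proof of Theorem 2 and Corollary 1

Write $\ell=\log(1/\delta)$, $z=\kappa\ell/n$ and $p(\gamma)=\min(1,B\gamma/n)$.

**Upper bound for a single copy.** Let $\varepsilon_\nu=\varepsilon(\kappa/\nu,1)$. We may assume $\varepsilon_\nu<1$, since otherwise any estimate in $[0,1]$ has error at most $\varepsilon_\nu$. Use the flat pilot with $K=\lceil1/x_*\rceil\le2/x_*\le\nu/2$. Then
$$
m_1\ge\frac{\nu}{2K}\ge\frac{\kappa}{4\varepsilon_\nu},\qquad b(1/K)\le b(x_*)=\varepsilon_\nu .
$$
By Lemma S3(c), the pilot is $(4\varepsilon_\nu,\varepsilon_\nu)$-accurate. Lemma S5 and (S2) then give $|\hat\beta-\beta|\le C_2\varepsilon_\nu$ with probability at least $3/4$, for a universal $C_2$.

**Upper bound for $B=n$.** Take the median of $k=\lceil8\ell\rceil\le9\ell$ independent copies, with $\nu=\lfloor n/(18k)\rfloor$. By Hoeffding's inequality, its error exceeds $C_2\varepsilon_\nu$ with probability at most $e^{-k/8}\le\delta$. If $\nu\ge1$, then $\kappa/\nu\le324z$, and (S1) gives $\varepsilon_\nu\le18\,\varepsilon(z,1)$. If $\nu=0$, then $z>4/162$, so $\varepsilon(z,1)\ge1/7$ and the bound is trivial.

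**Upper bound for $B>n$.** Treat the union of $\lfloor B/n\rfloor$ assays of a sample as one assay. Detectability becomes $\phi(\gamma)=1-(1-\gamma)^{\lfloor B/n\rfloor}$. The map $\phi$ is an increasing bijection of $[0,1]$. Hence occupancies are unchanged, and the new pair belongs to $\mathcal C(G\circ\phi^{-1},\kappa)$. Since $\phi(\gamma)\ge p(\gamma)/4$, the rate for the new envelope with $n$ merged assays is at most $\varepsilon(4z,B/n)\le2\,\varepsilon(z,B/n)$. The design uses at most $n$ samples and $B$ original assays.

**Lower bound.** Let $\varepsilon$ solve (1), and set
$$
h(\gamma)=\frac12\min\left\{1,\frac{z}{\varepsilon p(\gamma)}\right\},\qquad \mathrm dH_0=\frac\rho2\,\mathrm dG,\qquad \mathrm dH_1=(1+h)\,\mathrm dH_0 .
$$
Both measures are admissible, and their masses differ by $\rho\varepsilon/4$. Fix any design with budget $(n,B)$. Enlarge the experiment by disclosing the detectability of species 1 in a sample as soon as it is recorded there.

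The factors due to the design cancel from the likelihood ratio. Hence $\mathrm dP_1/\mathrm dP_0=\prod_iL_i$, where the product is over samples from site 1. If species 1 has been recorded in sample $i$, then $L_i=1+h(\gamma_i)$. If all $r_i\ge0$ assays of that sample were negative, then $L_i=1-c_i$, where
$$
c_i=\frac{\int hF_{r_i}\,\mathrm dH_0}{1-\int F_{r_i}\,\mathrm dH_0},\qquad F_r(\gamma)=1-(1-\gamma)^r .
$$
The mass of $H_0$ is at most $1/8$. The denominator is therefore at least $7/8$, and $c_i\le1/14$.

At each step, $L_i$ is either unchanged or multiplied by a conditional likelihood ratio. It is thus a martingale under $P_0$, and the bounded horizon gives $E_0L_i=1$. Since $L-1-\log L\le(L-1)^2$ for $L\ge1/2$,
$$
\mathrm{KL}(P_0,P_1)\le E_0\sum_{i\ \text{recorded}}h(\gamma_i)^2+E_0\sum_{i\ \text{unrecorded}}c_i^2 .
$$

Consider the first sum. There are at most $n$ samples, whose states can be generated in advance. Those with $\gamma_i\ge n/B$ therefore contribute at most $n\int_{\gamma\ge n/B}h^2\,\mathrm dH_0$. For smaller detectabilities, an assay following $r$ negative ones gives a first record with detectability in $\mathrm d\gamma$ with conditional probability
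$$
\frac{\gamma(1-\gamma)^rH_0(\mathrm d\gamma)}{1-\int F_r\,\mathrm dH_0}\le\frac87\,\gamma\,H_0(\mathrm d\gamma).
$$
There are at most $B$ assays. The first sum thus has expectation at most $(8/7)\,n\int h^2p\,\mathrm dH_0$.

For the second sum, the Cauchy–Schwarz inequality gives $c_i^2\le\frac12\int h^2\min(1,r_i\gamma)\,\mathrm dH_0$. Every design satisfies $\sum_i\min(1,r_i\gamma)\le\min(n,B\gamma)=np(\gamma)$. Combining the two bounds and using $hp\le z/(2\varepsilon)$,
$$
\mathrm{KL}(P_0,P_1)\le2n\int h^2p\,\mathrm dH_0\le2n\cdot\frac z{2\varepsilon}\cdot\frac{\rho\varepsilon}4=\frac\ell4 .
$$
Hence $1-\mathrm{TV}(P_0,P_1)\ge\delta^{1/4}/2>2\delta$ for $\delta\le1/8$. Lemma S6 gives $\mathcal R\ge\varepsilon/96$.

**Corollary 1.** Theorem 1 applies with $w=1$ and $A=1/\kappa$. Medians and merged assays then give the upper bound as above. In the trivial cases, the estimate zero has error at most $1/\kappa$. For the lower bound, $H_0$ and $H_1$ belong to the stated class, and their occupancies differ by $\varepsilon/(4\kappa)$. ∎

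### S.1.5 Proof of Theorem 3

The harmonic pilot uses at most $m(1+\log m)\le\nu$ assays, and $\nu/m\le2\log(e\nu)$. Lemmas S3(b) and S5 give, for every $x\in(0,1]$,
$$
\hat\beta-\beta=O_p\left\{\Delta(x)+\frac{\kappa b(x)}{mx}\right\}.
$$
If $\varepsilon<1$, the choice $x=x_*$ and (S2) prove part (ii). If $\varepsilon=1$, that part is trivial. For part (i), choose a class containing the pair. For fixed $x$, the bound tends to $b(x)$ as $\nu\to\infty$. Now let $x\downarrow0$. ∎

We also justify the statement about pilots in Section 4. Let $\varepsilon_m=\varepsilon(\kappa/m,1)<1$. Lemma S3(b) with $x=\kappa/(m\varepsilon_m)$ shows that the harmonic pilot is $(2\varepsilon_m^2,3\varepsilon_m)$-accurate. By Lemma S2, estimating $\theta_{qq'}$ by $\langle\tilde\eta,\tilde\eta'\rangle$ gives an error $O_p(\varepsilon_m)$ for $\beta$. By (S1), $\varepsilon_m\le\{2\log(e\nu)\}^{1/2}\varepsilon$.

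### S.1.6 Proof of Theorem 4

**Part (i).** We match moments at Chebyshev nodes, in the spirit of Wu and Yang (2019). For $i=0,\dots,k$ let $x_i=R^{-1}\sin^2\{i\pi/(2k)\}$. Let $\omega_i=(-1)^i$, halved at $i=0$ and $i=k$. Discrete orthogonality of cosines gives $\sum_i\omega_ix_i^d=0$ for $0\le d<k$. The positive and negative weights each have total mass $k/2$, and $x_1\ge1/(Rk^2)$.

Put $g=G\{1/(Rk^2)\}$ and, with $\delta_x$ denoting a point mass,
$$
H_0=\frac\rho2\delta_1+\frac{\rho g}k\sum_{i\ge2\text{ even}}\omega_i\delta_{x_i},\qquad H_1=\frac\rho2\delta_1+\frac{\rho g}k\sum_{i\text{ odd}}|\omega_i|\delta_{x_i}.
$$
These measures are admissible, and their masses differ by $\rho g/(2k)$. Including the atom at zero, the two laws of $\gamma_1$ differ by $(\rho g/k)\sum_i\omega_i\delta_{x_i}$.

For $R$ assays of one sample, the number $s$ of positives is sufficient, and
$$
\binom Rs\gamma^s(1-\gamma)^{R-s}=\sum_{d=s}^R(-1)^{d-s}\binom Rd\binom ds\gamma^d .
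$$
The terms with $d<k$ cancel between the two laws. Since $x_i\le1/R$, the total variation distance for one sample is at most
$$
\frac{\rho g}2\sum_{d=k}^R\binom Rd\left(\frac2R\right)^d\le\frac18\sum_{d=k}^R\frac{2^d}{d!}\le\frac{e^{2e-k}}8 .
$$
The sum is empty if $k=R+1$. Otherwise $k=\lceil\log n\rceil+5$, and the bound is below $1/(5n)$. The design can be simulated from $R$ assays of each of $n$ samples, so $\mathrm{TV}(P_0,P_1)\le1/5$. Lemma S6 gives the claim.

**Part (ii).** A balanced design with $R$ assays per sample has at most $B/R$ samples. By Theorem 2 and (S1), its half-length is at least $(R/B)^{1/2}/96$. By part (i), it is also at least $R^{-a}(\log B+6)^{-2a-1}/96$. Take the geometric mean of these bounds, with weights $2a/(2a+1)$ and $1/(2a+1)$.

**Part (iii).** Let $t=\{\kappa/(4B)\}^{1/2}\le1/2$, and consider the admissible measures
$$
\mathrm dH_0=\frac\rho2\,\mathrm d\gamma,\qquad \mathrm dH_1=\left\{1+\frac t\gamma\,\mathbb 1(\gamma\ge t)\right\}\mathrm dH_0 .
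$$
Their masses differ by $(\rho t/2)\log(1/t)$. For a sample with $R\ge1$ assays, let $\pi_0(s)$ and $\pi_1(s)$ be the probabilities of $s$ positives. Then $\pi_0(0)\ge7/8$, and for $s=1,\dots,R$ beta integrals give
$$
\pi_0(s)=\frac{\rho}{2(R+1)},\qquad0\le\pi_1(s)-\pi_0(s)\le\frac{\rho t}{2s}.
$$
Using $\sum_{s\le R}s^{-2}\le5/3$ and $(\sum_{s\le R}s^{-1})^2\le2R$, we obtain
$$
\mathrm{KL}(\pi_1,\pi_0)\le\chi^2(\pi_1,\pi_0)\le\frac56\rho t^2(R+1)+\frac47\rho^2t^2R\le2\rho t^2R .
$$
Under a predetermined design the samples are independent, so $\mathrm{KL}(P_1,P_0)\le2\rho t^2B=1/2$. Hence $1-\mathrm{TV}(P_0,P_1)\ge e^{-1/2}/2>2\delta$. Lemma S6 gives a half-length of at least $(t/48)\log(1/t)$, which is the stated bound. ∎
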